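\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\RP}{\mathbb{RP}^\infty}
\newcommand{\frN}{\mathfrak N}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Smooth rigidity for non-aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed smooth manifold $M$ is a \emph{smooth Borel manifold} if every closed smooth manifold homotopy equivalent to $M$ is diffeomorphic to $M$, by a diffeomorphism inducing the given isomorphism of fundamental groups. This is the smooth version of a notion due to Kreck and L\"uck. We prove that smooth Borel manifolds exist in every even dimension $n\ge 6$, and that orientable ones exist when $n\equiv 2 \bmod 4$. Their homotopy types can be arbitrarily complicated: every finite connected complex of dimension at most $n/2$ with virtually polycyclic fundamental group is a homotopy retract of one. In contrast, no simply connected manifold of dimension $4k-1\ge 7$ is determined up to diffeomorphism by its homotopy type.
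\end{abstract}

\setcounter{section}{-1}
\section{Introduction and Statement of Results}

This paper is about closed manifolds which are determined up to diffeomorphism by their homotopy type. In the topological category, Kreck and L\"uck \cite{KL} placed the Poincar\'e Conjecture and the Borel Conjecture in a common framework, that of \emph{Borel manifolds}. They asked which manifolds are Borel and how complicated their homotopy types can be, and they expected such manifolds to be exceptional. In the smooth category both conjectures fail, so that even the existence of examples in a given dimension is a problem.

\begin{convention}
Manifolds are smooth, closed and connected unless we say otherwise. They need not be orientable. Representatives of bordism classes may be disconnected. We write $\nu_M$ for the stable normal bundle of $M$. In dimension $2q$ we write $W_r$ for the connected sum of $r$ copies of $S^q\times S^q$.
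\end{convention}

\begin{definition}[Smooth Borel manifold]\label{def:borel}
We call $M$ a \emph{smooth Borel manifold} if for each homotopy equivalence of manifolds $f\colon N\to M$ there is a diffeomorphism $h\colon N\to M$ with $\pi_1(h)=\pi_1(f)$ up to conjugation. If $M$ and $N$ are oriented and $f$ preserves orientations, we require the same of $h$.
\end{definition}

Such a manifold has only one smooth structure up to diffeomorphism. It also satisfies the condition of \cite{KL} for every smoothable source $N$.

\begin{remark}[Spheres and aspherical manifolds]
For $n\ge5$ the sphere $S^n$ is a smooth Borel manifold exactly when there is no exotic $n$-sphere. Among odd $n\ge 5$ this happens only for $n=5$ and $n=61$ \cite{WX}. Among even $n$ with $6\le n<140$ it happens only for $n=6,12,56$ \cite{BHHM}. Tori of dimension at least $5$ are not smooth Borel manifolds \cite[Chapter 15A]{WallBook}, and neither are many hyperbolic manifolds \cite{FJ}. Simply connected $5$-manifolds are determined by their homotopy type \cite{Barden}. We know of no earlier construction which gives examples in infinitely many dimensions.
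\end{remark}

\begin{problem}[Smooth Borel manifolds]\label{prob}
In which dimensions do smooth Borel manifolds exist? How complicated can their homotopy types be?
\end{problem}

Our first two results answer these questions in even dimensions.

\begin{theorem}[Existence]\label{thm:existence}
Let $n\ge 6$ be even.
\begin{enumerate}
\item Every unoriented bordism class of dimension $n$ contains infinitely many smooth Borel manifolds.
\item If $n\equiv 2\bmod 4$, every oriented bordism class of dimension $n$ contains infinitely many oriented smooth Borel manifolds.
\end{enumerate}
In both cases the fundamental groups can be taken to be virtually abelian.
\end{theorem}

\begin{theorem}[Universality]\label{thm:universal}
Let $n=2q\ge6$.
\begin{enumerate}
\item Let $K$ be a finite connected CW-complex of dimension at most $q$ with virtually polycyclic fundamental group. Then $K$ is a homotopy retract of a smooth Borel manifold of dimension $n$.
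\item Let $Q$ be an $n$-manifold with virtually polycyclic fundamental group. Then there are a smooth Borel manifold $M$ of dimension $n$ and a map $M\to Q$ which is unoriented bordant over $Q$ to the identity. In particular this map has degree one modulo $2$.
\end{enumerate}
\end{theorem}

Thus, in the smooth category, rigidity is compatible with any simply connected finite complex as a retract, and with torsion of any order in the fundamental group. The manifolds we construct for Theorem~\ref{thm:universal} are not orientable.

Both theorems come from one general statement. For a real line bundle $\lambda$ over a space $Y$, let $\Omega_n(Y;\lambda)$ be the bordism group of maps $u\colon M\to Y$ from $n$-manifolds, together with an orientation of $TM\oplus u^*\lambda$. Let $\frN_n(Y)$ be unoriented bordism. We say that $\Omega_n(Y;\lambda)$ is \emph{detected mod $2$} if the forgetful map to $\frN_n(Y)$ is injective.

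\begin{theorem}[Rigid representatives of bordism classes]\label{thm:main}
Let $n=2q\ge 6$. Let $Y$ be a connected CW-complex with finite skeleta and let $\lambda$ be a real line bundle over $Y$. Suppose that $\Omega_n(Y;\lambda)$ is detected mod $2$. Then every class in $\Omega_n(Y;\lambda)$ has a connected representative $u\colon M\to Y$ with the following properties.
\begin{enumerate}
\item\label{main:a} Every map from a CW-complex of dimension at most $q$ to $Y$ lifts through $u$ up to homotopy. The kernel of $\pi_1(u)$ is finitely generated and virtually abelian.
\item\label{main:b} For every homotopy equivalence $f\colon N\to M$ there are $k\ge0$ and a diffeomorphism $N\#W_k\to M\#W_k$ which induces $\pi_1(f)$ up to conjugation. In the oriented case it preserves orientations if $f$ does.
\item\label{main:c} If $\pi_1(Y)$ is virtually polycyclic, then $M\#W_r$ is a smooth Borel manifold for all sufficiently large $r$.
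\end{enumerate}
\end{theorem}

Assertion (\ref{main:b}) needs no hypothesis on the fundamental group.

\begin{remark}[Relation to manifolds with a unique smooth structure]
The closest earlier work is Kreck's construction of high-dimensional manifolds with a unique differentiable structure \cite{Kreck84}. We take from it the idea of making the normal Gauss map highly connected, so that classification is reduced to bordism by modified surgery \cite{Kreck99}.

That idea alone does not give rigidity under homotopy equivalence. Homeomorphisms preserve rational Pontrjagin classes, whereas homotopy equivalences do not. A highly connected Gauss map forces these classes to be non-zero. On a simply connected manifold they can then be rescaled within the homotopy type, which produces infinitely many manifolds; compare \cite{CM} and the necessary conditions in \cite{KL}.

We do not try to keep the Pontrjagin classes fixed. For each $4j\le q$ we fix only the value of $p_j$ on one sphere $S^{4j}\to M$. We do this by making the sphere dual to a cohomology class of a crystallographic group, so that the value becomes a higher signature. The holonomy of the group is chosen so that the rest of the relevant bordism group is detected by Stiefel--Whitney numbers. It then turns out that no further change of the normal bundle can alter the diffeomorphism type.
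\end{remark}

The next result shows that the situation is different in dimensions $3$ modulo $4$, at least without a fundamental group.

\begin{theorem}[Dimension $4k-1$]\label{thm:odd}
Every simply connected manifold of dimension $4k-1\ge 7$ is homotopy equivalent to a manifold which is not diffeomorphic to it.
\end{theorem}

Together with the theorem of Chang and Weinberger \cite{CW}, this shows that an oriented smooth Borel manifold of dimension $4k-1\ge7$ would have an infinite torsionfree fundamental group.

\begin{remark}[What is not proved]
We do not decide whether smooth Borel manifolds exist in all odd dimensions, nor whether orientable ones exist in all dimensions divisible by $4$. We also make no claim about non-smoothable topological manifolds homotopy equivalent to our examples. The classification problem of \cite{KL} in the topological category is therefore not solved here.
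\end{remark}

\noindent The remaining sections are:\\[1mm]
\begin{tabular}{ll}
\ref{sec:bordism}. & Twisted Bordism Groups\\
\ref{sec:torus}. & A Torus Bundle\\
\ref{sec:construction}. & Constructing the Manifolds\\
\ref{sec:invariance}. & Homotopy Invariance of the Normal Data\\
\ref{sec:cancellation}. & Cancellation and the Proofs of the Main Results\\
\ref{sec:odd}. & Dimension $4k-1$\\
 & References
\end{tabular}

\section{Twisted Bordism Groups}\label{sec:bordism}

In this section $Z$ is a connected CW-complex with finite skeleta and $\lambda$ is a real line bundle over $Z$. Line bundles carry metrics, so that their squares are canonically trivial. We use the same symbol for a bundle and its pullbacks. For trivial $\lambda$ we write $\Omega_m(Z)$, which is oriented bordism.

Let $E\to Z$ be a vector bundle of rank $e$. Taking the transversal preimage of the zero section gives the Thom isomorphism
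\[
\Omega_m(DE,SE;\lambda)\xrightarrow{\cong}\Omega_{m-e}(Z;\lambda\otimes\det E).
\]
The same construction applies to $\frN_*$, and the two versions commute with the forgetful maps. Let $\gamma$ be the tautological line bundle over $\RP$.

\begin{lemma}\label{lem:detected}
\begin{enumerate}
\item The forgetful map $\Omega_m(Z\times\RP;\lambda\otimes\gamma)\to\frN_m(Z)$ is bijective. In particular its source is detected mod $2$.
\item If $\Omega_m(Z;\lambda)$ is detected mod $2$, then so is $\Omega_m(Z\times\RP;\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a map $A\to Z$ from a compact manifold. The additional data are a map $A\to\RP$ and an isomorphism of the line bundle it classifies with $\det TA\otimes\lambda$. Such data exist, and data given on $\partial A$ extend over $A$. This proves surjectivity and injectivity.

(b) The space $\RP$ is the Thom space of $\gamma$. So there is an exact sequence
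\[
\Omega_m(Z;\lambda)\to\Omega_m(Z\times\RP;\lambda)\to\Omega_{m-1}(Z\times\RP;\lambda\otimes\gamma).
\]
Suppose that $x$ in the middle group vanishes in unoriented bordism. By (a) its image on the right is zero, so $x$ comes from some $y\in\Omega_m(Z;\lambda)$. Since $y$ is the image of $x$ under the projection to $Z$, it vanishes in $\frN_m(Z)$. Hence $y=0$.
\end{proof}

\begin{lemma}\label{lem:unoriented}
Let $f\colon N\to M$ be a homotopy equivalence of $n$-manifolds and let $g\colon M\to Z$ be a map. Then $[N,gf]=[M,g]$ in $\frN_n(Z)$.
\end{lemma}

\begin{proof}
A class in $\frN_n(Z)$ is determined by the numbers $\langle w_{i_1}\cdots w_{i_s}\,g^*z,[M]\rangle$ with $z\in H^*(Z;\bbZ/2)$, see \cite[\S17]{CF}. Stiefel--Whitney classes are homotopy invariant.
\end{proof}

We next recall how bordism classes are pulled back along a homotopy equivalence $f\colon N\to M$. We may assume that $f$ is smooth. Define a stable vector bundle $\xi$ over $M$ by
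\[
\nu_N=f^*(\nu_M\oplus\xi).
\]
By Atiyah \cite{Atiyah}, $\xi$ is stably fiber homotopy trivial. There is a unique identification of the orientation system of $N$ with the pullback of that of $M$ for which $f$ has degree one. It orients $\xi$. It also turns an orientation of $TM\oplus g^*\lambda$ into one of $TN\oplus(gf)^*\lambda$. We always use these orientations.

Let $a\colon A\to M$ be a map from a closed oriented $m$-manifold. Perturb $a$ so that it is transversal to $f$, and form the fiber product $A'=A\times_MN$. This is a closed oriented $m$-manifold. The construction applies to bordisms as well, and defines a homomorphism
\[
f^!\colon\Omega_m(M)\to\Omega_m(N),\qquad [A,a]\mapsto[A',\pr_N].
\]
The projection $\pr_A\colon A'\to A$ has degree one, and
\[
f\circ\pr_N=a\circ\pr_A,\qquad \nu_{A'}=\pr_A^*(\nu_A\oplus a^*\xi).
\]
The last formula follows from the stable isomorphism $TA'\oplus TM\cong TA\oplus TN$ over $A'$.

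\section{A Torus Bundle}\label{sec:torus}

From now until the end of Section~\ref{sec:cancellation} we fix $n=2q$, $Y$ and $\lambda$ as in Theorem~\ref{thm:main}. The index $j$ runs through the integers with $4\le 4j\le q$. For $q=3$ there are none.

Choose pairwise disjoint sets $S_j$ with $n-4j$ elements, and an element $k_j\in S_j$ for each $j$. Let $I$ be the union of the $S_j$, and let $I'$ be obtained from $I$ by removing the elements $k_j$. Put
\[
P=Y\times\prod_{k\in I'}\RP .
\]
For $k\in I'$ let $L_k$ be the tautological line bundle of the $k$-th factor. For each $j$ put
\[
L_{k_j}=\lambda\otimes\bigotimes_{k\in S_j\setminus\{k_j\}}L_k .
\]
For $S\subseteq I$ write $L_S=\bigotimes_{k\in S}L_k$. By construction $L_{S_j}=\lambda$.

The fiberwise one-point compactification of $L_k$ is a circle bundle over $P$ with two sections $0$ and $\infty$. Let
\[
X\to P
\]
be the fiber product of these circle bundles over all $k\in I$. We denote the fiber coordinates by $x_k$. The space $X$ has the homotopy type of a connected CW-complex with finite skeleta. The projection $X\to Y$ has a section, obtained by using the base points of the factors $\RP$ and setting all $x_k=\infty$. The kernel of $\pi_1(X)\to\pi_1(Y)$ is $\bbZ^I\rtimes(\bbZ/2)^{I'}$.

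For $S\subseteq I$ let $D_S\subseteq X$ be the locus where $x_k=0$ for all $k\in S$. Its normal bundle is $\bigoplus_{k\in S}L_k$. Taking the transversal preimage of $D_S$ and projecting to $P$ defines
\[
\phi_S\colon\Omega_n(X;\lambda)\to\Omega_{n-|S|}(P;\lambda\otimes L_S).
\]
For $S=S_j$ the target is the oriented bordism group $\Omega_{4j}(P)$. We abbreviate $D_j=D_{S_j}$ and $\phi_j=\phi_{S_j}$.

\begin{lemma}\label{lem:splitting}
The maps $\phi_S$ for $S\subseteq I$ together give an isomorphism
\[
\Omega_n(X;\lambda)\xrightarrow{\cong}\bigoplus_{S\subseteq I}\Omega_{n-|S|}(P;\lambda\otimes L_S).
\]
\end{lemma}

\begin{proof}
Let $Z'\to Z$ be the fiberwise one-point compactification of a line bundle $L$. The section at infinity splits the long exact sequence of the pair $(Z',Z)$. By the Thom isomorphism, the projection and the preimage of the zero section give
\[
\Omega_m(Z';\lambda)\cong\Omega_m(Z;\lambda)\oplus\Omega_{m-1}(Z;\lambda\otimes L).
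\]
Apply this to the circle bundles one after another.
\end{proof}

The choice of the line bundles is explained by the following lemma.

\begin{lemma}\label{lem:invariants}
Suppose that $x\in\Omega_n(X;\lambda)$ vanishes in $\frN_n(X)$ and that $\phi_j(x)=0$ for all $j$. Then $x=0$.
\end{lemma}

\begin{proof}
We show that $\phi_S(x)=0$ for every $S$. The map $\phi_S$ is also defined on unoriented bordism, so $\phi_S(x)$ vanishes in $\frN_{n-|S|}(P)$.

Suppose first that $S$ meets some $S_j$ in a proper non-empty subset. If $k_j\notin S$, choose $k\in S\cap S_j$. If $k_j\in S$, choose $k\in S_j\setminus S$. In both cases $k\in I'$, and $\lambda\otimes L_S$ is non-trivial on the $k$-th factor $\RP$ of $P$. By Lemma~\ref{lem:detected}(a) the target of $\phi_S$ is detected mod $2$. Hence $\phi_S(x)=0$.

Otherwise $S$ is a union of sets $S_j$. If $S$ is empty, the target is $\Omega_n(P;\lambda)$. This is detected mod $2$ by the hypothesis on $Y$ and Lemma~\ref{lem:detected}(b). If $S$ is a single $S_j$, we use the assumption on $x$. The sets $S_j$ have distinct cardinalities, all at least $q$. So if $S$ contains two of them, then $|S|>n$ and the target is zero.
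\end{proof}

\begin{lemma}\label{lem:novikov}
Let $g\colon M\to X$ represent a class in $\Omega_n(X;\lambda)$, and let $f\colon N\to M$ be a homotopy equivalence. Then the transversal preimages $g^{-1}(D_j)$ and $(gf)^{-1}(D_j)$ have the same signature.
\end{lemma}

\begin{proof}
Choose a connected finite covering $P'\to P$ over which $\lambda$ and all $L_k$ are trivial, and fix trivializations. The induced covering of $X$ is $P'\times(S^1)^I$. The induced coverings $M'$ and $N'$ of $M$ and $N$ are oriented, and $f$ lifts to an orientation preserving homotopy equivalence $f'\colon N'\to M'$.

Let $v\colon M'\to(S^1)^{S_j}$ be the lift of $g$ followed by the projection. The manifolds $v^{-1}(0)$ and $(vf')^{-1}(0)$ cover $g^{-1}(D_j)$ and $(gf)^{-1}(D_j)$ with the same number of sheets. Their orientations are the lifted ones, up to a common sign which depends only on the trivializations. They have the same signature by the Novikov Conjecture for free abelian groups, proved in \cite{FH,Lusztig}. The signature is multiplicative under finite coverings, and the claim follows.
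\end{proof}

\section{Constructing the Manifolds}\label{sec:construction}

Put $B=X\times BSO$. Map it to $BO$ by the stable Whitney sum of $\lambda$ and the universal bundle, and turn this map into a fibration. A map $g\colon M\to X$ together with an orientation of $TM\oplus g^*\lambda$ determines a lift
\[
b_M=(g,\beta_M)\colon M\to B
\]
of the normal Gauss map. Here $\beta_M$ classifies the oriented stable bundle $\nu_M-g^*\lambda$. In this way $\Omega_n(X;\lambda)$ is the bordism group of normal $B$-manifolds.

We call a representative $(M,g)$ \emph{good} if $b_M$ is $q$-connected, that is, bijective on $\pi_i$ for $i<q$ and surjective on $\pi_q$. In the terminology of \cite{Kreck99} this is a normal $(q-1)$-smoothing in $B$. By surgery below the middle dimension every class in $\Omega_n(X;\lambda)$ has a good representative \cite[Corollary 1]{Kreck99}. If $M$ is a good representative of a class, then so is $M\#W_r$, with the constant map on $W_r$.

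Let $\sigma_j$ be a generator of $\pi_{4j}(BSO)\cong\bbZ$. The stably fiber homotopy trivial bundles form a non-zero subgroup, generated by $m_j\sigma_j$ say. As in \cite{MK}, the Pontrjagin--Thom construction gives a closed oriented $4j$-manifold $F_j$ and a map of degree one
\[
d_j\colon F_j\to S^{4j}\qquad\text{with}\qquad \nu_{F_j}=d_j^*(m_j\sigma_j).
\]

In the fiber of $X$ over the base point of $P$, let $T_j$ be the torus defined by $x_k=\infty$ for all $k\notin S_j$. It has dimension $n-4j$. It meets $D_j$ transversally in one point and misses $D_i$ for $i\ne j$. We trivialize $\lambda$ over this fiber and orient $T_j$ so that the preimage of $D_j$ under $T_j\times F_j\to T_j\subseteq X$ is $F_j$ with its given orientation.

Now let $y\in\Omega_n(Y;\lambda)$ be given. Represent it by $Q\to Y$, and compose with the section $Y\to X$. The resulting map misses every $D_j$. Define
\[
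x=[Q\to X]+\sum_j\,[T_j\times F_j\to T_j\subseteq X]\ \in\ \Omega_n(X;\lambda).
\]
Each torus $T_j$ bounds and maps to a point of $Y$. Hence $x$ projects to $y$.

\emph{For the rest of this section and in the next one, $(M,g)$ is an arbitrary good representative of $x$.} Let
\[
\psi_j(M)=[g^{-1}(D_j)\subseteq M]\ \in\ \Omega_{4j}(M)
\]
be the class of the transversal preimage. Its image under $M\to X\to P$ is $\phi_j(x)$. The next lemma says that $\psi_j(M)$ is spherical, up to a class supported at a point.

\begin{lemma}\label{lem:sphere}
For each $j$ there is a map $t_j\colon S^{4j}\to M$ such that $g\circ t_j$ is nullhomotopic, $\beta_M\circ t_j$ represents $m_j\sigma_j$, and
\[
\psi_j(M)=[F_j\to\pt]+[S^{4j},t_j]\quad\text{in }\Omega_{4j}(M).
\]
\end{lemma}

\begin{proof}
The image of $\psi_j(M)$ under $b_M$ in the oriented bordism group $\Omega_{4j}(B)$ of the space $B$ depends only on $x$. Indeed, one can take the transversal preimage of $D_j$ in a bordism. So we may compute this image from the representative used to define $x$. There the preimage of $D_j$ is $F_j$, and its map to $B$ is $s\circ d_j$, where
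\[
s=(\text{constant},\,m_j\sigma_j)\colon S^{4j}\to X\times BSO.
\]
A class in $\Omega_{4j}(S^{4j})$ is determined by its underlying oriented bordism class and its degree. Hence $[F_j,d_j]=[F_j\to\pt]+[S^{4j},\id]$, and therefore
\[
(b_M)_*\psi_j(M)=[F_j\to\pt]+[S^{4j},s].
\]

Since $b_M$ is $q$-connected and $4j\le q$, there is $t\colon S^{4j}\to M$ with $b_M\circ t\simeq s$. The difference
\[
\psi_j(M)-[F_j\to\pt]-[S^{4j},t]
\]
lies in the image of the boundary map $\Omega_{4j+1}(B,M)\to\Omega_{4j}(M)$. If $4j<q$, the source is zero and we take $t_j=t$.

If $4j=q$, then $\Omega_{q+1}(B,M)\cong H_{q+1}(B,M;\bbZ)$, and $\pi_{q+1}(B,M)$ surjects onto this group by the relative Hurewicz Theorem. So the difference is $[S^q,z]$ for some $z$ in the kernel of $\pi_q(b_M)$. The map $\pi_q(M)\to\Omega_q(M)$ is additive, and we take $t_j=t+z$.
\end{proof}

\section{Homotopy Invariance of the Normal Data}\label{sec:invariance}

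Let $f\colon N\to M$ be a homotopy equivalence, and let $\xi$ be the bundle of Section~\ref{sec:bordism}. We regard $\xi$ as a map $M\to BSO$. With the induced orientation, $(N,gf)$ represents a class in $\Omega_n(X;\lambda)$, and
\[
b_N\simeq(g,\beta_M+\xi)\circ f.
\]
The following proposition is the main step of the paper.

\begin{proposition}\label{prop:key}
\begin{enumerate}
\item For each $j$ the stable bundle $t_j^*\xi$ is trivial.
\item The class of $(N,gf)$ in $\Omega_n(X;\lambda)$ is $x$.
\item The map $b_N$ is $q$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume that both $g$ and $gf$ are transversal to $D_j$. Then $f$ is transversal to $g^{-1}(D_j)$, and the class $\psi_j(N)\in\Omega_{4j}(N)$ of $(gf)^{-1}(D_j)$ equals $f^!\psi_j(M)$. Since $f$ has degree one, $f^![F_j\to\pt]=[F_j\to\pt]$. Lemma~\ref{lem:sphere} gives
\[
\psi_j(N)=[F_j\to\pt]+[A_j,\pr_N],
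\]
where $A_j=S^{4j}\times_MN$ is the transversal fiber product of $t_j$ and $f$.

Write $t_j^*\xi=e_j\sigma_j$ with $e_j\in\bbZ$. The stable normal bundle of $A_j$ is the pullback of $e_j\sigma_j$ along the degree one map $A_j\to S^{4j}$. So the decomposable Pontrjagin numbers of $A_j$ vanish, and $p_j[A_j]$ is a fixed non-zero multiple of $e_j$. The coefficient of $p_j$ in the Hirzebruch polynomial of degree $4j$ is non-zero. Hence
\[
\sign(A_j)=c_je_j\qquad\text{with }c_j\in\bbQ\setminus\{0\}.
\]
The signature of $\psi_j(M)$ is $\sign(F_j)$, and that of $\psi_j(N)$ is $\sign(F_j)+\sign(A_j)$. These agree by Lemma~\ref{lem:novikov}. Thus $e_j=0$.

\medskip
(b) By (a), the manifold $A_j$ is stably parallelizable. All its Pontrjagin and Stiefel--Whitney numbers vanish, so it is an oriented boundary \cite{Wall60}. Its map to $X$ is
\[
g\circ f\circ\pr_N=g\circ t_j\circ\pr_{S^{4j}},
\]
which is nullhomotopic. Therefore $[A_j,\pr_N]$ maps to zero in $\Omega_{4j}(P)$. The same holds for $[S^{4j},t_j]$. We obtain
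\[
\phi_j[N,gf]=[F_j\to\pt]=\phi_j(x)\qquad\text{for all }j.
\]
By Lemma~\ref{lem:unoriented}, the classes $[N,gf]$ and $x$ agree in $\frN_n(X)$. Now apply Lemma~\ref{lem:invariants} to their difference.

\medskip
(c) We have to show that
\[
\theta_i=(g_*,\,(\beta_M)_*+\xi_*)\colon\pi_i(M)\to\pi_i(X)\times\pi_i(BSO)
\]
is bijective for $i<q$ and surjective for $i=q$. Since $\xi$ is stably fiber homotopy trivial, the image of $\xi_*$ lies in the kernel of the $J$-homomorphism.

If $i$ is not divisible by $4$, then $\pi_i(BSO)$ is $0$ or $\bbZ/2$, and the $J$-homomorphism is injective on it \cite{Adams}. So $\xi_*=0$ and $\theta_i=\pi_i(b_M)$, which has the required property.

Let $i=4j\le q$, and identify $\pi_i(BSO)$ with $\bbZ$ by means of $\sigma_j$. The image of $\xi_*$ lies in $m_j\bbZ$. Choose $z\in\pi_i(M)$ with $(b_M)_*(z)=(0,1)$. Then
\[
\theta_i(z)=(0,1+cm_j)\quad\text{for some }c\in\bbZ,
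\qquad
\theta_i(t_j)=(0,m_j),
\]
where the second equation uses (a). Hence $(0,1)$ lies in the image of $\theta_i$. Since $g_*$ is surjective, so is $\theta_i$.

If $i<q$, the kernel of $g_*$ is infinite cyclic and generated by $z$. As $\theta_i(t_j)\neq0$, the map $\theta_i$ is injective on this kernel. Hence it is injective.
\end{proof}

\section{Cancellation and the Proofs of the Main Results}\label{sec:cancellation}

We use two known theorems. The first is the stable classification of even-dimensional manifolds.

\begin{theorem}[Kreck {\cite[Theorem 2 and Corollary 3]{Kreck99}}]\label{thm:kreck}
Let $B\to BO$ be a fibration, where $B$ is connected and has a finite $q$-skeleton. Let $M_0$ and $M_1$ be $2q$-manifolds with normal $(q-1)$-smoothings in $B$ which are $B$-bordant. If their Euler characteristics agree, then for some $k$ there is a diffeomorphism $M_1\#W_k\to M_0\#W_k$ which is compatible with the normal $B$-structures.
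\end{theorem}

The second is cancellation for virtually polycyclic fundamental groups. It is due to Crowley and Sixt \cite[Theorem 1.1]{CS}; see also Friedrich \cite[Section 4]{Friedrich}, who proves it for manifolds with boundary by the method of \cite{GRW}.

\begin{theorem}[Crowley--Sixt, Friedrich]\label{thm:cancel}
Let $\pi$ be a virtually polycyclic group and let $q\ge3$. There is a number $r(\pi)$ with the following property. Let $M_0$ and $M_1$ be compact connected smooth $2q$-manifolds, possibly with boundary, with fundamental group $\pi$. Suppose that $M_0$ has $W_r$ as a connected summand for some $r\ge r(\pi)$. If $\Phi\colon M_1\#W_k\to M_0\#W_k$ is a diffeomorphism, then there is a diffeomorphism $M_1\to M_0$ which agrees with $\Phi$ on the boundary.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $y\in\Omega_n(Y;\lambda)$, let $x$ be the class constructed in Section~\ref{sec:construction}. Let $(M,g)$ be a good representative of $x$, and let $u$ be the composite of $g$ with the projection $X\to Y$. Then $(M,u)$ represents $y$.

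(a) The projection $B\to Y$ has a section and $b_M$ is $q$-connected. This gives the lifting property. The map $\pi_1(g)$ is an isomorphism, so the kernel of $\pi_1(u)$ is $\bbZ^I\rtimes(\bbZ/2)^{I'}$.

(b) By Proposition~\ref{prop:key}, $(N,gf)$ is also a good representative of $x$. The Euler characteristics of $N$ and $M$ agree. Theorem~\ref{thm:kreck} gives a diffeomorphism
\[
\Phi\colon N\#W_k\to M\#W_k
\]
compatible with the $B$-structures. In particular $\pi_1(g)\circ\pi_1(\Phi)=\pi_1(g)\circ\pi_1(f)$ up to conjugation. Since $\pi_1(g)$ is an isomorphism, $\Phi$ induces $\pi_1(f)$. In the oriented case the $B$-structures determine the orientations, so $\Phi$ preserves them if $f$ does.

(c) The group $\pi=\pi_1(M)$ is virtually polycyclic by (a). Let $r\ge r(\pi)$ and put $M'=M\#W_r$. This is again a good representative of $x$. So the proof of (b) applies to any homotopy equivalence $f\colon N\to M'$, and gives a diffeomorphism $\Phi\colon N\#W_k\to M'\#W_k$ inducing $\pi_1(f)$.

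Let $U\subseteq M'$ be a regular neighborhood of an embedded wedge of circles which generates $\pi$, chosen away from the summands $W_r$ and $W_k$. The punctured summand $W_k$ of $N\#W_k$ has a spine of dimension $q$, and $q+1<2q$. By general position we can therefore change $\Phi$ by an isotopy so that $U'=\Phi^{-1}(U)$ misses this summand. Then $U'\subseteq N$, and $\Phi$ restricts to a diffeomorphism
\[
(N\setminus\operatorname{int}U')\#W_k\to(M'\setminus\operatorname{int}U)\#W_k .
\]
Removing $U$ or $U'$ does not change the fundamental group. By Theorem~\ref{thm:cancel} there is a diffeomorphism $N\setminus\operatorname{int}U'\to M'\setminus\operatorname{int}U$ which agrees with $\Phi$ on the boundary. Extending it by $\Phi$ on $U'$, we obtain a diffeomorphism $h\colon N\to M'$.

The map $\pi_1(U')\to\pi_1(N)$ is surjective and $h=\Phi$ on $U'$. Hence $h$ and $\Phi$ induce the same map on fundamental groups, and in the oriented case they have the same effect on orientations.
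\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
For (a) take $Y=\RP$ and $\lambda=\gamma$. By Lemma~\ref{lem:detected}(a), the group $\Omega_n(Y;\lambda)$ is $\frN_n$ and is detected mod $2$.

For (b) take $Y$ to be a point. If $n$ is not divisible by $4$, then $\Omega_n\to\frN_n$ is injective \cite{Wall60}.

In both cases Theorem~\ref{thm:main} applies. The fundamental group of $M$ is virtually abelian. The manifolds $M\#W_r$ lie in the given bordism class and are distinguished by their Euler characteristics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
(a) Take $Y=K\times\RP$ and $\lambda=\gamma$. Then $\Omega_n(Y;\lambda)$ is detected mod $2$ by Lemma~\ref{lem:detected}(a). Apply Theorem~\ref{thm:main} to the zero class. As in the proof of (\ref{main:c}), we may replace $M$ by $M\#W_r$, and so assume that $M$ is a smooth Borel manifold which satisfies (\ref{main:a}). The inclusion $K\to Y$ lifts to $M$, and $M\to Y\to K$ is a left homotopy inverse of the lift.

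(b) Take $Y=Q\times\RP$ and $\lambda=\gamma$. Apply Theorem~\ref{thm:main} to the class which corresponds to $[Q,\id]\in\frN_n(Q)$ under Lemma~\ref{lem:detected}(a).
\end{proof}

\section{Dimension $4k-1$}\label{sec:odd}

Here we prove Theorem~\ref{thm:odd}. The second case below is a classical argument about inertia groups; compare \cite{Browder65}. What makes it applicable to all manifolds is the choice of the prime.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $M$ be simply connected of dimension $n=4k-1\ge7$, and orient it. By Zsigmondy's theorem \cite{Zsigmondy} there is a prime $\ell$ such that $2$ has multiplicative order $2k-1$ modulo $\ell$. Then $2(2k-1)$ divides $\ell-1$. Hence
\[
\ell\ \ge\ 4k-1\ >\ 2k+1 .
\]

\emph{Case 1: some Pontrjagin class of $M$ is non-zero modulo $\ell$.}
The stable homotopy groups of spheres have no $\ell$-torsion in degrees less than $2\ell-3$ \cite{Serre}, and $n<2\ell-3$. So the group of oriented stable spherical fibrations over $M$ is finite, of order $m$ prime to $\ell$. Choose a positive multiple $a$ of $m$ with $a\equiv-1\bmod\ell$. The bundle $(1+a)\nu_M$ is stably fiber homotopy equivalent to $\nu_M$.

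Since $M$ is simply connected and $n$ is odd, there is no surgery obstruction. The Browder--Novikov theorem \cite{BrowderBook} gives a homotopy equivalence $f\colon N\to M$ with $\nu_N=f^*((1+a)\nu_M)$. Modulo $\ell$, the total Pontrjagin class of $(1+a)\nu_M$ is an $\ell$-th power. It is therefore equal to $1$, because $4\ell>n$. So all Pontrjagin classes of $N$ vanish modulo $\ell$, and $N$ is not diffeomorphic to $M$.

\medskip
\emph{Case 2: all Pontrjagin classes of $M$ vanish modulo $\ell$.}
For $a\geq0$ let $E_a$ be the boundary connected sum of $a$ copies of the parallelizable $4k$-dimensional $E_8$-plumbing. It has signature $8a$, and its boundary $\Sigma_a$ is a homotopy sphere \cite{KM}.

Suppose that there is an orientation preserving diffeomorphism $M\#\Sigma_a\to M$. The boundary connected sum $V=(M\times[0,1])\,\natural\,E_a$ is a bordism from $M$ to $M\#\Sigma_a$. Using the diffeomorphism, attach a cylinder $M\times[0,1]$ to the two ends of $V$. The result is a closed oriented $4k$-manifold $T$ of signature $8a$.

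The Pontrjagin classes of $T$ modulo $\ell$ restrict to zero on $V$. Hence they come from $H^*(T,V;\bbZ/\ell)$. All cup products vanish in this group, since $T/V$ is a suspension. So every decomposable Pontrjagin number of $T$ is divisible by $\ell$.

The denominators of the Hirzebruch polynomial of degree $4k$ involve only primes at most $2k+1$. Its coefficient of $p_k$ is
\[
\frac{2^{2k}(2^{2k-1}-1)\,|B_{2k}|}{(2k)!},
\]
where $B_{2k}$ is the Bernoulli number \cite{Hirzebruch}. The denominator of $B_{2k}$ also involves only primes at most $2k+1$, and $\ell$ divides $2^{2k-1}-1$. So this coefficient is divisible by $\ell$ in $\bbZ_{(\ell)}$. The Signature Theorem now shows that $\ell$ divides $8a$.

The same argument applies to each $M\#\Sigma_{a'}$ in place of $M$. Therefore no two of the oriented manifolds $M\#\Sigma_a$ with $0\le a<\ell$ are related by an orientation preserving diffeomorphism. Since $M$ has only two orientations and $\ell\ge7$, one of them is not diffeomorphic to $M$.
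\end{proof}

\end{document}
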